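\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=1.2in,right=1.2in,top=1in,bottom=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{A short proof of abstract maximal hypoellipticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Mohsen's abstract theorem of maximal hypoellipticity.
The theorem says that, in an abstract pseudo-differential calculus, invertibility can be tested on the smooth vectors of the irreducible representations.
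We pass to a minimal quotient in which the operator is not left invertible, and produce a smooth vector in its kernel with a Riesz projection.
Composition series and the Fredholm index are not needed.

A separate argument then shows that the Type~I hypothesis can be removed. This answers a question of Mohsen.
\end{abstract}

\tableofcontents

\section*{Introduction}
A linear differential operator $D$ is hypoelliptic when a distribution $u$ has to be smooth on every open set on which $Du$ is smooth.
For a homogeneous left-invariant operator on a graded nilpotent Lie group, Rockland \cite{Roc} proposed the following test: $\pi(D)$ should be injective on the smooth vectors of each non-trivial irreducible unitary representation $\pi$.
Beals \cite{Bea} showed that this condition is necessary, and Helffer and Nourrigat \cite{HN} that it is sufficient.
It even implies maximal hypoellipticity: locally in $L^2$, the functions $u$ and $Du$ control all derivatives of $u$ up to the degree of $D$.

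Mohsen \cite{Moh} found an abstract theorem behind this result, and used it in \cite{MohMicro} to settle the microlocal Helffer--Nourrigat conjecture.
It concerns a calculus $(\cA_k)$ whose operators of order $0$ generate a $C^*$-algebra $A$. The assumptions are:
\begin{enumerate}
\item The algebra $A$ is of Type~I.
\item Each irreducible representation of $A$ extends to the whole calculus, and so has a space of smooth vectors.
\item There are operators $v_k$ of order $k$ such that $v_0$ is invertible and $v_kav_{-k}$ is continuous in $k$ for each $a\in\cA_0$.
\end{enumerate}
Its central assertion is the following. The full statement is Theorem~\ref{thm:main}.

\begin{theorem*}[{\cite[Theorem 1.11]{Moh}}]
An operator $a\in\cA_0$ is left invertible in $A$ if and only if it is injective on the smooth vectors of every irreducible representation.
\end{theorem*}

Mohsen's proof attaches an ordinal to each element of $A$ by means of a transfinite composition series.
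It builds the Sobolev scale by a bootstrap.
It then uses the Fredholm index twice, first to control the ordinal of $v_kav_{-k}$ and then to compare kernels in different Sobolev spaces.

Our proof has two steps.
The first is that $v_kav_{-k}$ is invertible whenever $a$ is, for small $k$. This needs no assumption on the type of $A$, and it gives a formula for $a^{-1}$ from which one reads off that $a^{-1}$ preserves smooth vectors.
For the second step, suppose that $h=a^*a$ is not invertible, and divide $A$ by an ideal which is maximal among those modulo which $h$ is not invertible.
Since the quotient is of Type~I, the point $0$ is now isolated in the spectrum of $h$.
The projection onto the kernel of $h$ is therefore an integral of resolvents, and so it too preserves smooth vectors.
Thus the kernel contains a non-zero smooth vector.
The assertions about Sobolev spaces are deduced afterwards.

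Section~\ref{sec:main} contains the complete proof.
Section~\ref{sec:question}, which is not needed for it, replaces the one paragraph in which the first assumption is used. This gives a positive answer to \cite[Question 1.16]{Moh}.

\begin{theorem*}
The first assumption can be omitted.
\end{theorem*}

Several ingredients come from earlier work.
Propositions~\ref{prop:gelfand} and~\ref{prop:path} are classical. The idea of applying them together to products of the $v_k$ is Mohsen's \cite[Lemma 1.13]{Moh}, and our Lemma~\ref{lem:conj} inserts an arbitrary invertible element in the middle of such a product.
The completeness argument in Lemma~\ref{lem:smooth} adapts \cite[Proposition 1.9]{Moh}.
Proposition~\ref{prop:zorn} is a routine use of Zorn's lemma, which takes the place of \cite[Proposition 1.5]{Moh}.
Passing regularity from resolvents to Riesz projections is a standard device for spectrally invariant algebras, see Gramsch \cite{Gra}.
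Section~\ref{sec:question} is close in spirit to the work of Elliott \cite{Ell}, Kishimoto \cite{Kis} and Brown and Elliott \cite{BE} on universally weakly inner flows, and its inductive construction is in the style of Glimm \cite{Gli}.

No result of these papers is assumed.
We use the spectral theorem, basic facts on $C^*$-algebras from \cite[Chapters 1 and 2]{Dix} and, in Section~\ref{sec:question} only, the fact that the adjointable operators on a Hilbert module form a $C^*$-algebra \cite[Chapter 1]{Lan}.

\section{Abstract calculus and maximal hypoellipticity}\label{sec:main}
Our conventions are these:
\begin{itemize}
\item $L^2(\pi)$ is the Hilbert space of a representation $\pi$. Inner products are anti-linear in the first variable.
\item Ideals are closed and two-sided, unless they are called right ideals. The element of the zero algebra counts as invertible.
\item Real parts of vectors in $\C^\nu$ and inequalities in $\R^\nu$ are taken coordinatewise.
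\end{itemize}
In the next three propositions, $A$ is any unital $C^*$-algebra.
An element $x\in A$ is left invertible exactly when $x^*x$ is invertible, because $bx=1$ gives $1\leq\norm{b}^2x^*x$.

\begin{prop}[Gelfand]\label{prop:gelfand}
If $x\in A$ is injective in every irreducible representation, then $x$ is left invertible.
\end{prop}
\begin{proof}
Otherwise some character of $C^*(1,x^*x)$ vanishes at $x^*x$. Extend it to a pure state of $A$.
Its GNS representation is irreducible, and $x$ kills the cyclic vector.
\end{proof}

\begin{prop}\label{prop:path}
A continuous path $(x_t)_{t\in[0,1]}$ of left invertible elements with $x_0$ invertible consists of invertible elements.
\end{prop}
\begin{proof}
The projection $1-x_t(x_t^*x_t)^{-1}x_t^*$ has norm $0$ or $1$, is continuous in $t$, and vanishes at $t=0$. So it always vanishes.
\end{proof}

\begin{prop}\label{prop:zorn}
If $h\in A$ is self-adjoint and not invertible, then among the ideals modulo which $h$ is not invertible there is a maximal one.
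\end{prop}
\begin{proof}
Take a chain of such ideals. If $h$ were invertible modulo the closure of their union, we would have $\norm{1-bh-c}<1$ for some $b\in A$ and some $c$ in a member $I$ of the chain.
Modulo $I$, the self-adjoint element $h$ would be left invertible, hence invertible. So Zorn's lemma applies.
\end{proof}

\begin{dfn}
A $C^*$-algebra is of Type~I if its image in each irreducible representation contains the compact operators.
\end{dfn}

\paragraph{$C^*$-calculi and their representations:}
We recall the setting of \cite{Moh}. Fix an integer $\nu\geq1$.

\begin{dfn}
A $C^*$-calculus is a family $(\cA_k)_{k\in\C^\nu}$ of complex vector spaces with associative bilinear products $\cA_k\times\cA_l\to\cA_{k+l}$, a unit $0\neq1\in\cA_0$, an anti-linear involution $*:\cA_k\to\cA_{\bar k}$ which reverses products, and a $C^*$-semi-norm on $\cA_0$.
Elements of $\cA_k$ have order $k$. From now on, $A$ is the Hausdorff completion of $\cA_0$.
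An element of $\cA_0$ is called (left) invertible when its image in $A$ is.
\end{dfn}

\begin{dfn}
A representation $\pi$ of the calculus is a non-zero inner product space $C^\infty(\pi)$, with Hilbert completion $L^2(\pi)$, together with linear maps $\pi_k:\cA_k\to\mathrm{End}(C^\infty(\pi))$. We write $a\xi$ for $\pi_k(a)\xi$, and we require:
\begin{enumerate}
\item $1\xi=\xi$, $(ab)\xi=a(b\xi)$ and $\langle a\xi,\eta\rangle=\langle\xi,a^*\eta\rangle$.
\item Each $a\in\cA_k$ with $\Re k\leq0$ extends to a bounded operator on $L^2(\pi)$. For $k=0$ its norm is at most $\norm{a}$, so that $\pi_0$ extends to $A$.
\item $C^\infty(\pi)$ is complete for the semi-norms $\norm{a\xi}$, where $a$ runs over all the $\cA_k$.
\end{enumerate}
\end{dfn}

The continuous anti-dual of $C^\infty(\pi)$, with the topology of pointwise convergence, is written $C^{-\infty}(\pi)$.
It contains $L^2(\pi)$, and the calculus acts on it by $\langle\eta,a\xi\rangle=\langle a^*\eta,\xi\rangle$.
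This action agrees with the bounded extensions above.
In particular, it makes sense to say that an operator of any order is injective on $L^2(\pi)$.

For $s\in\R^\nu$, the Sobolev space $H^s(\pi)$ consists of those $\xi\in C^{-\infty}(\pi)$ which are the limit in $C^{-\infty}(\pi)$ of a sequence $\xi_j\in C^\infty(\pi)$ such that
\[
b\xi\in L^2(\pi)\quad\text{and}\quad\norm{b\xi_j-b\xi}\to0\qquad\text{for all }b\in\cA_l\text{ with }\Re l\leq s.
\]
Its topology is given by the semi-norms $\norm{b\xi}$, for the same $b$.

Finally, $K\subseteq\C^\nu$ is the set of vectors with at most one non-zero coordinate, whose real and imaginary parts lie in $[-1,1]$.

\begin{theorem}[{\cite[Theorem 1.11]{Moh}}]\label{thm:main}
Consider a $C^*$-calculus and a set $\Sigma$ of representations of it. Assume:
\begin{enumerate}
\item[(H1)] $A$ is of Type~I.
\item[(H2)] Up to unitary equivalence, each irreducible representation of $A$ is $\pi_0$ for some $\pi\in\Sigma$.
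\item[(H3)] There are $v_k\in\cA_k$, $k\in K$, such that $v_0$ is invertible and $k\mapsto v_kav_{-k}\in A$ is norm continuous on $K$ for each $a\in\cA_0$.
\end{enumerate}
Call $a\in\cA_k$ admissible if $a$ and $a^*$ are injective on $C^\infty(\pi)$ for all $\pi\in\Sigma$. Then:
\begin{enumerate}
\item There are admissible elements of every order. If $a\in\cA_k$ is admissible and $\pi$ is any representation of the calculus, then
\[
a:C^{-\infty}(\pi)\to C^{-\infty}(\pi),\qquad a:H^s(\pi)\to H^{s-\Re k}(\pi),\qquad a:C^\infty(\pi)\to C^\infty(\pi)
\]
are topological isomorphisms, for all $s\in\R^\nu$.
\item For any representation $\pi$ and any $s\in\R^\nu$, the space $H^s(\pi)$ is Hilbertian and
\begin{equation}\label{eq:sobolev}
H^s(\pi)=\{\xi\in C^{-\infty}(\pi):b\xi\in L^2(\pi)\text{ for all }b\in\cA_s\}.
\end{equation}
Moreover $C^{-\infty}(\pi)=\bigcup_{s\in\R^\nu}H^s(\pi)$.
\item An element $a\in\cA_0$ is left invertible if and only if it is injective on $C^\infty(\pi)$ for all $\pi\in\Sigma$.
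\end{enumerate}
\end{theorem}

\begin{rem}\label{rem:quotient}
Each hypothesis passes to quotients.
Given a proper ideal $I$ of $A$, equip $\cA_0$ with the semi-norm coming from $A/I$, keep the same $v_k$, and keep only those $\pi\in\Sigma$ for which $\pi_0(I)=0$.
Their spaces $C^\infty(\pi)$ do not change.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By (H3), there is $0<\varepsilon\leq1$ such that $v_kv_{-k}$ is invertible for all $k\in\varepsilon K$.
A \emph{word} is a product $w=v_{k_1}\cdots v_{k_m}$ with $m\geq0$ and $k_i\in\varepsilon K$, given with its factorization.
Its \emph{reverse} is the word $w'=v_{-k_m}\cdots v_{-k_1}$, which has the opposite order.
There are words of every order.
Unless stated otherwise, $\pi$ is an arbitrary representation of the calculus.

\begin{lem}\label{lem:conj}
If $a\in\cA_0$ is invertible and $w$ is a word, then $waw'$ is invertible.
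\end{lem}
\begin{proof}
By induction, it is enough to treat $w=v_k$.
For every $l\in\varepsilon K$, the elements $v_{-l}v_l$ and $v_{-l}^*v_l^*$ are invertible, so $v_l$ and $v_l^*$ are injective on $L^2(\pi)$.
Put $x_t=v_{tk}av_{-tk}$ for $t\in[0,1]$. This is a continuous path in $A$, and $x_0$ is invertible.

As $k\in K$, either $\Re k\geq0$ or $\Re k\leq0$.
In the first case, $v_{-tk}$ and $a$ map $L^2(\pi)$ injectively into itself, so $x_t$ is injective on $L^2(\pi)$.
By (H2) and Proposition~\ref{prop:gelfand}, every $x_t$ is left invertible. By Proposition~\ref{prop:path}, $x_1$ is invertible.
In the second case, apply the same reasoning to $x_t^*=v_{-tk}^*a^*v_{tk}^*$.
\end{proof}

In particular $w'w$ and $(ww')^*$ are invertible. So every word and its adjoint are injective on $L^2(\pi)$, and words are admissible.

For each integer $n\geq0$, fix a word $w_n$ of order $\mathbf n=(n,\dots,n)$, with $w_0=1$. The reverse $w_n'$ is bounded on $L^2(\pi)$.
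For invertible $a\in\cA_0$ we have
\begin{equation}\label{eq:inverse}
a^{-1}\eta=w_n'\,(w_naw_n')^{-1}\,w_n\eta\qquad\text{whenever }\eta\in L^2(\pi)\text{ and }w_n\eta\in L^2(\pi),
\end{equation}
the inverses being taken in $A$.
Indeed, both sides lie in $L^2(\pi)$, the operator $w_na$ is injective there, and it sends both sides to $w_n\eta$.

If $b\in\cA_l$ and $\Re l\leq\mathbf n$, then $bw_n'$ is bounded. So \eqref{eq:inverse} with $a=1$ gives
\begin{equation}\label{eq:dominate}
\norm{b\eta}\leq C\norm{w_n\eta},\qquad\eta\in C^\infty(\pi),
\end{equation}
with $C$ independent of $\eta$. Hence the semi-norms $\norm{w_n\eta}$ define the topology of $C^\infty(\pi)$.

\begin{lem}\label{lem:smooth}
A vector which lies in $w_n'L^2(\pi)$ for all $n$ belongs to $C^\infty(\pi)$.
Every invertible $a\in\cA_0$ is a topological automorphism of $C^\infty(\pi)$.
\end{lem}
\begin{proof}
Let $\xi=w_n'\zeta_n$ with $\zeta_n\in L^2(\pi)$ for all $n$.
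The operators $w_jw_n'$ with $j\leq n$ are bounded.
So, replacing $\zeta_n$ by a nearby smooth vector, we get $\xi_n\in C^\infty(\pi)$ with $\norm{w_j(\xi_n-\xi)}\leq2^{-n}$ for $0\leq j\leq n$.
The sequence $(\xi_n)$ is Cauchy in $C^\infty(\pi)$ and tends to $\xi$ in $L^2(\pi)$. By completeness, $\xi\in C^\infty(\pi)$.

Now \eqref{eq:inverse} shows that $a^{-1}$ preserves $C^\infty(\pi)$, and that $\norm{w_na^{-1}\eta}\leq C_n\norm{w_n\eta}$.
\end{proof}

\begin{lem}\label{lem:kernel}
If $a\in\cA_0$ is not left invertible, then $a\xi=0$ for some $\pi\in\Sigma$ and some non-zero $\xi\in C^\infty(\pi)$.
\end{lem}
\begin{proof}
Let $h=a^*a$. By Proposition~\ref{prop:zorn} and Remark~\ref{rem:quotient}, we may assume that
\begin{equation}\label{eq:minimal}
h\text{ is not invertible in }A\text{, but is invertible modulo every non-zero ideal.}
\end{equation}
Proposition~\ref{prop:gelfand} and (H2) give $\pi\in\Sigma$, with $\pi_0$ irreducible, such that the orthogonal projection $P$ of $L^2(\pi)$ onto the kernel of $h$ is non-zero.
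By density, $P\eta\neq0$ for some $\eta\in C^\infty(\pi)$, and $aP\eta=0$.
By Lemma~\ref{lem:smooth}, it remains to prove that
\begin{equation}\label{eq:goal}
P\eta\in w_n'L^2(\pi)\qquad\text{for all }n.
\end{equation}

By \eqref{eq:minimal}, $\pi_0$ is faithful. By (H1), the compact operators form a non-zero ideal of $\pi_0(A)$, so $\pi_0(h)$ is invertible modulo compact operators.
Since $h$ is self-adjoint, $0$ is an isolated point of its spectrum.
If $\gamma$ is a small circle around $0$, then \eqref{eq:inverse} applied to $z-h\in\cA_0$ gives
\[
P\eta=\frac1{2\pi i}\int_\gamma(z-h)^{-1}\eta\,dz
=w_n'\left(\frac1{2\pi i}\int_\gamma\big(w_n(z-h)w_n'\big)^{-1}w_n\eta\,dz\right).
\]
The last integrand is a continuous function with values in $L^2(\pi)$, so \eqref{eq:goal} follows.
\end{proof}

Lemma~\ref{lem:kernel} proves Part~3, the other implication being obvious.
We deduce Parts~1 and~2.
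We have seen that words are admissible, so all orders occur.
Products and adjoints of admissible elements are admissible.
By Part~3, admissible elements of order $0$ are invertible.

Let $a\in\cA_k$ be admissible, and let $w$ be a word of order $-k$.
By Lemma~\ref{lem:smooth}, $aw$ and $wa$ are topological automorphisms of $C^\infty(\pi)$. Hence so is $a$, and likewise $a^*$.
By duality, $a$ is a topological automorphism of $C^{-\infty}(\pi)$.
We claim that
\begin{equation}\label{eq:scale}
H^{\Re k}(\pi)=\{\xi\in C^{-\infty}(\pi):a\xi\in L^2(\pi)\},\quad\text{with topology given by the norm }\norm{a\xi}.
\end{equation}
By definition, $a$ maps $H^{\Re k}(\pi)$ continuously into $L^2(\pi)$.
Conversely, let $a\xi\in L^2(\pi)$, and put $\zeta=(aw)^{-1}a\xi\in L^2(\pi)$.
Then $\xi=w\zeta$, because $a$ is injective on $C^{-\infty}(\pi)$.
Choose smooth vectors $\zeta_j\to\zeta$ in $L^2(\pi)$, so that $w\zeta_j\to\xi$ in $C^{-\infty}(\pi)$.
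For $b\in\cA_l$ with $\Re l\leq\Re k$, the operator $bw$ is bounded.
Thus $bw\zeta_j\to b\xi$ in $L^2(\pi)$ and $\norm{b\xi}\leq C_b\norm{a\xi}$. This proves \eqref{eq:scale}.

Let $s\in\R^\nu$. By \eqref{eq:scale}, a word of order $s$ is a topological isomorphism $H^s(\pi)\to L^2(\pi)$. So $H^s(\pi)$ is Hilbertian, and \eqref{eq:sobolev} holds.
If $u$ is a word of order $s-\Re k$, then both $ua:H^s(\pi)\to L^2(\pi)$ and $u:H^{s-\Re k}(\pi)\to L^2(\pi)$ are topological isomorphisms by \eqref{eq:scale}.
As $u$ is injective on $C^{-\infty}(\pi)$, so is $a:H^s(\pi)\to H^{s-\Re k}(\pi)$ a topological isomorphism.

Finally, let $\xi\in C^{-\infty}(\pi)$.
By \eqref{eq:dominate}, $|\langle\eta,\xi\rangle|\leq C\norm{w_n\eta}$ on $C^\infty(\pi)$ for some $n$ and $C$.
The Riesz representation theorem gives $\zeta\in L^2(\pi)$ with $\xi=w_n^*\zeta$.
Then $w_n'\xi=(w_n'w_n^*)\zeta\in L^2(\pi)$, so $\xi\in H^{-\mathbf n}(\pi)$ by \eqref{eq:scale}.
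\end{proof}

\section{Mohsen's question}\label{sec:question}
Without (H1), the point $0$ need not become isolated in the spectrum of $h$.
We then write $P$ as the strong limit of $t(t+h)^{-1}$ as $t\to0^+$, and we need a bound which is uniform in $t$.
It comes from the following form of Dini's theorem, a well-known case of Bauer's maximum principle.

\begin{prop}\label{prop:dini}
Let $(b_m)$ be a decreasing sequence of positive elements of a unital $C^*$-algebra.
If $\phi(b_m)\to0$ for every pure state $\phi$, then $\norm{b_m}\to0$.
\end{prop}
\begin{proof}
Let $c=\lim\norm{b_m}$. The sets of states $\{\phi:\phi(b_m)\geq c\}$ are non-empty, weak-$*$ compact and decreasing, so their intersection $F$ is non-empty and compact.
The affine function $\phi\mapsto\lim\phi(b_m)$ is at most $c$ on all states, with equality exactly on $F$. So $F$ is a face of the state space.
By the Krein--Milman theorem it contains a pure state, and hence $c=0$.
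\end{proof}

\begin{theorem}\label{thm:general}
Theorem~\ref{thm:main} holds under (H2) and (H3) alone.
\end{theorem}
\begin{proof}
We used (H1) only to deduce \eqref{eq:goal} from \eqref{eq:minimal}.
So assume \eqref{eq:minimal}, fix $n$, and write $w=w_n$. By Lemma~\ref{lem:conj} we can define
\[
r_t=t\big(w(t+h)w'\big)^{-1}\in A,\qquad0<t\leq1.
\]
By \eqref{eq:inverse} and the spectral theorem, $w'r_tw\eta=t(t+h)^{-1}\eta\to P\eta$ as $t\to0^+$.
If $(r_t)$ is bounded, then $r_tw\eta$ has a weak cluster point $\zeta\in L^2(\pi)$ as $t\to0^+$, and $P\eta=w'\zeta$.
Thus the following lemma completes the proof.

\begin{lem}
The family $(r_t)_{0<t\leq1}$ is bounded in $A$.
\end{lem}
\begin{proof}
For $\pi\in\Sigma$, let $T_\pi$ be the bounded injective operator by which $w'$ acts on $L^2(\pi)$.
Define a semi-norm on $A$ by
\[
\tau(y)=\sup_{\pi\in\Sigma}\frac{\norm{T_\pi\,\pi_0(y)}}{\norm{T_\pi}}\leq\norm{y}.
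\]
For $y,z\in A$ and $x\in\cA_0$ we have
\begin{equation}\label{eq:tau}
\tau(yz)\leq\tau(y)\norm{z},\qquad
\tau\big((wxw')y\big)\leq\norm{w'wx}\,\tau(y),\qquad
\tau(r_t)\leq\norm{(ww')^{-1}}.
\end{equation}
The first inequality is clear, and the second comes from $w'(wxw')=(w'wx)w'$.
For the third, apply \eqref{eq:inverse} with $a=t+h$ to the vector $w'(ww')^{-1}\zeta$, where $\zeta\in L^2(\pi)$ is arbitrary.
This gives $w'r_t\zeta=t(t+h)^{-1}w'(ww')^{-1}\zeta$, and $\norm{t(t+h)^{-1}}\leq1$.

Let $Q=\ell^\infty(A)/c_0(A)$, whose norm is $\limsup_j\norm{x_j}$. It contains $A$ as the constant sequences.
Let $R\subseteq Q$ consist of the classes of the bounded sequences $(x_j)$ with $\tau(x_j)\to0$.
By \eqref{eq:tau}, $R$ is a closed right ideal, and it is stable under left multiplication by the elements $wxw'$ with $x\in\cA_0$.
These elements include $(ww')\cA_0(ww')$, which is dense in $A$. Hence $AR\subseteq R$.
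View $R$ as a Hilbert $Q$-module, with inner product $x^*y$.
Left multiplication is then a unital $*$-homomorphism $\rho$ from $A$ to the $C^*$-algebra of adjointable operators on $R$.

Suppose that $\norm{r_{t_j}}\to\infty$ for some sequence $t_j$. Since $r_t$ is continuous on $(0,1]$, we have $t_j\to0$.
Put $y_j=r_{t_j}/\norm{r_{t_j}}$.
By \eqref{eq:tau}, $(y_j)$ defines an element $y\in R$ of norm $1$.
The identity $(whw')r_t=t-t(ww')r_t$ shows that $\rho(whw')y=0$.
So $whw'$ is not invertible in $A/\ker\rho$.
By Lemma~\ref{lem:conj}, applied to this quotient as in Remark~\ref{rem:quotient}, neither is $h$.
Now \eqref{eq:minimal} forces $\ker\rho=0$. Therefore $\rho$ is isometric.

Starting from $z_0=1$, we construct $z_m\in A$ with
\begin{equation}\label{eq:sequence}
\norm{z_m}>\tfrac12,\qquad\tau(z_m)\leq2^{-m},\qquad z_{m+1}z_{m+1}^*\leq z_mz_m^*.
\end{equation}
Given $z_m$, we have $\norm{\rho(z_m)}>\frac12$. So some $(x_j)$ representing an element of $R$ satisfies $\limsup\norm{x_j}<1$ and $\limsup\norm{z_mx_j}>\frac12$.
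Also $\tau(z_mx_j)\to0$, because $AR\subseteq R$.
We can thus take $z_{m+1}=z_mx_j$ for a suitable large $j$.

For $\pi\in\Sigma$, \eqref{eq:sequence} gives $\norm{\pi_0(z_m^*)T_\pi^*}=\norm{T_\pi\pi_0(z_m)}\to0$.
Since $T_\pi^*$ has dense range and $\norm{z_m}\leq1$, the operators $\pi_0(z_m^*)$ tend to $0$ strongly.
By (H2), $\phi(z_mz_m^*)\to0$ for every pure state $\phi$ of $A$.
Proposition~\ref{prop:dini} now gives $\norm{z_m}\to0$, which contradicts \eqref{eq:sequence}.
\end{proof}

This proves \eqref{eq:goal}, and with it the theorem.
\end{proof}

\end{document}
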